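\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{remn}{Remark on notation}
\numberwithin{equation}{section}

\newcommand{\Bs}{B_\bullet}
\newcommand{\Bi}{B_\infty}
\newcommand{\Fs}{F_\bullet}
\newcommand{\Dy}{\mathbf{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SK}{S_{\mathbf{K}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\s}{\sigma}
\newcommand{\tr}{\mathbin{\triangleright}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{Parenthesized braids through their action on a free group}
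\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dehornoy's results on the group~$\Bs$ of
parenthesized braids: it has an explicit presentation, it is a group of
fractions, it is left-orderable, each of its elements generates a free
self-distributive system, and it embeds in the automorphism group of a
free group and in the mapping class group of a sphere minus a Cantor set.
The free group has a basis, indexed by dyadic numbers, that Thompson's
group permutes, and a length function that braids preserve. This
separates the two kinds of generators and shows that the action is
faithful. The other properties are derived from there.
\end{abstract}

\maketitle

This note is about the group~$\Bs$ of parenthesized braids. It is
generated by crossings~$\s_i$, as in Artin's braid group~$\Bi$, and by
rescalings~$a_i$, as in Thompson's group~$F$. Our purpose is to give a
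short proof of the main results of Dehornoy's paper~\cite{Deh}, which we
collect in one statement. All terms are defined below.

\begin{theo}[Dehornoy]
\textup{(i)} The relations~\eqref{E:Rel} present~$\Bs$. The $\s_i$'s and
the~$a_i$'s generate copies of~$\Bi$ and of~$F$, whose intersection is
trivial.

\textup{(ii)} The monoid presented by~\eqref{E:Rel} embeds in~$\Bs$, and
$\Bs$ is its group of left fractions. Each element of the monoid is in a
unique way a positive braid times a positive element of~$F$.

\textup{(iii)} The group~$\Bs$ has a left-invariant linear ordering that
extends those of~$\Bi$ and~$F$ and is preserved by the shift. An element
outside~$F$ is larger than~$1$ if and only if it has a tidy $\s$-positive
expression.

\textup{(iv)} The group~$\Bs$ is a left cancellative augmented LD-system,
in which each element generates a free LD-system.

\textup{(v)} Artin's representation of~$\Bi$ extends to an embedding
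of~$\Bs$ in the automorphism group of a free group~$\Fs$. It is induced by
an embedding of~$\Bs$ in the mapping class group of a sphere minus a
Cantor set.
\end{theo}

In~\cite{Deh}, the faithfulness of the action on~$\Fs$ comes last. It is
preceded by word reversing, colourings by left cancellative LD-systems,
special decompositions and the ordering, and its proof is a case analysis
of cancellations. Here it comes first, and none of these tools is needed
for it. We use a basis~$(b_d)$ of~$\Fs$ indexed by the positive dyadic
numbers. Thompson's group acts just by moving the index~$d$, whereas
braids preserve the homomorphism $b_d\mapsto d$. So a braid can never
undo the action of a non-trivial element of~$F$. As each element
of~$\Bs$ is conjugate to a braid times an element of~$F$, faithfulness
follows. The action also serves as a test for equality, and this replaces
the cancellativity and well-definedness arguments that (i)--(iii)
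otherwise require.

The group~$\Bs$ was found independently by M.\,Brin~\cite{Bri}, who
constructs it from a Zappa--Sz\'ep product by means of Ore's theorem.
S.\,Witzel and M.\,Zaremsky~\cite{WiZ} turned this construction into the
theory of cloning systems, within which T.\,Ishida~\cite{Ish} gave a short
proof of orderability. Our positive cone is that of~\cite{Deh},
described as in~\cite{Ish}, but we verify no cloning axiom and never need
strand doubling to be well defined on braids. Sorting the letters of a
word, as we do in Section~\ref{S:Tidy}, is common to~\cite{Deh, Bri}, and
it is how presentations are obtained in~\cite{BBCS}. L.\,Funar and
C.\,Kapoudjian~\cite{FuK} realize Brin's group~$BV$ inside a mapping class
group of genus zero. The loops~$b_d$ occur in passing in~\cite{Deh}, where
they serve to generate a fundamental group, and for integer~$d$ they are
classical in braid theory. What we have not seen elsewhere is their use as
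a basis permuted by~$F$, together with the length argument of
Lemma~\ref{L:Separate}. Other borrowings are indicated where they occur.

No result on~$\Bs$ is assumed. Apart from elementary facts, we quote
four classical theorems: those of Garside and Dehornoy on ordinary braids
(Section~\ref{S:Braids}) and Laver's criterion (Section~\ref{S:LD}), all
three of which are also quoted in~\cite{Deh}, and the Baer--Epstein
theorem (Section~\ref{S:MCG}), which only spares us drawing the relations
as isotopies. The complements of~\cite{Deh} on least common multiples,
special decompositions and the subword property are not needed for the
theorem and are not treated here.

\begin{remn}
The generators are numbered as in~\cite{Deh}. A \emph{$\s$-word} is a word
in the letters~$\s_i^{\pm1}$, and an \emph{$a$-word} is a word in the
letters~$a_i^{\pm1}$. A word is \emph{positive} if no exponent~$-1$
occurs. Diagrams are read from top to bottom, and maps are composed as
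usual, from right to left. We write~$\Dy$ for the set of non-negative
dyadic rationals.
\end{remn}

\section{Parenthesized braids}

We recall the definition of~$\Bs$ and the relations that will present it.
The only departure from~\cite{Deh} is a change of coordinate: we stretch
$[0,1)$ onto~$[0,\infty)$, so that $[1-2^{1-j},1-2^{-j})$
becomes~$[j-1,j)$.

\subsection{Diagrams}

\begin{defi}
For $i\ge1$, let $\alpha_i$ be the increasing bijection of~$\Dy$ given by
\[
\alpha_i(d)=
\begin{cases}
d&\text{for $d\le i-1$},\\
2d-(i-1)&\text{for $i-1\le d\le i$},\\
d+1&\text{for $d\ge i$}.
\end{cases}
\]
For an $a$-word~$h$, the map~$\alpha_h$ is defined by
$\alpha_{a_i^{\pm1}}=\alpha_i^{\pm1}$ and
$\alpha_{hh'}=\alpha_h\alpha_{h'}$.
\end{defi}

A \emph{subdivision of length~$n$} is a partition~$t$ of~$[0,n)$ obtained
from the unit intervals by finitely many bisections. The left endpoints of
its intervals are its \emph{positions}. The way $[j-1,j)$ is cut is
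recorded by a binary tree~$t_j$, so $t$ amounts to the parenthesized
expression $t_1(t_2(\cdots(t_n\bullet)\cdots))$.

For $i<n$, the letter~$\s_i$ acts on~$t$ by exchanging $[i-1,i)$ and
$[i,i+1)$ through translations, which exchanges $t_i$ and~$t_{i+1}$. The
letter~$a_i$ acts by~$\alpha_i\inv$, which replaces $t_i$ and~$t_{i+1}$
with the single tree~$t_it_{i+1}$. In both cases we draw a strand from
each position to its image. For~$\s_i$, each strand from~$[i-1,i)$ passes
once over each strand from~$[i,i+1)$, and there is no other crossing.
For~$a_i$, there is no crossing. Inverse letters give the mirror images of
these diagrams. By stacking, we get a braid diagram~$\DD_t(w)$ for each
word~$w$, provided $t$ is large (that is, long and fine) enough.

\begin{defi}
The \emph{group of parenthesized braids}~$\Bs$ is the group of words in
the letters $\s_i^{\pm1},a_i^{\pm1}$, in which $w$ and~$w'$ are identified
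if, for $t$ large enough, $\DD_t(w)$ and~$\DD_t(w')$ have the same
endpoints and are connected by Reidemeister moves II and~III.
\end{defi}

\subsection{Relations}

For $i\ge1$ and $j\ge i+2$, consider the relations
\begin{equation}\label{E:Rel}
\begin{gathered}
\s_i\s_j=\s_j\s_i,\qquad \s_ia_j=a_j\s_i,\qquad
a_ia_{j-1}=a_ja_i,\qquad a_i\s_{j-1}=\s_ja_i,\\
\s_i\s_{i+1}\s_i=\s_{i+1}\s_i\s_{i+1},\qquad
\s_{i+1}\s_ia_{i+1}=a_i\s_i,\qquad
\s_i\s_{i+1}a_i=a_{i+1}\s_i.
\end{gathered}
\end{equation}
We denote by $G$ and~$G^+$ the group and the monoid that they present. The
relations in the~$\s_i$'s alone present the group~$\Bi$ and the
monoid~$\Bi^+$. Those in the~$a_i$'s alone present the group~$F$ and the
monoid~$F^+$.

\begin{lemm}\label{L:Hold}
The relations~\eqref{E:Rel} hold in~$\Bs$.
\end{lemm}

\begin{proof}
The two sides of a relation rearrange the trees in the same way. In the
first line, the two letters act on disjoint pairs of trees. In the second
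line, both sides turn $(t_i,t_{i+1},t_{i+2})$ into, respectively,
$(t_{i+2},t_{i+1},t_i)$, $(t_{i+2},t_it_{i+1})$ and $(t_{i+1}t_{i+2},t_i)$.
So the two diagrams connect the same points. Moreover, at each crossing of
either diagram, the upper strand is the one that started further to the
left. We can therefore put the strands in parallel planes, in the order of
their initial positions, and straighten each one in its own plane. The two
diagrams then coincide.
\end{proof}

\subsection{Two results on ordinary braids}\label{S:Braids}

\begin{defi}
A word is \emph{$\s_i$-positive} if it contains~$\s_i$, but
neither~$\s_i\inv$ nor any~$\s_j^{\pm1}$ with $j<i$. It is
\emph{$\s$-positive} if it is $\s_i$-positive for some~$i$. The inverses
of such words are called \emph{$\s_i$-negative} and \emph{$\s$-negative}.
\end{defi}

We shall use the following theorems.
\begin{itemize}
\item[(G)] (Garside~\cite{Gar}) The monoid~$\Bi^+$ embeds in~$\Bi$, and
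each braid can be written~$\beta_1\inv\beta_2$ with $\beta_1,\beta_2$
in~$\Bi^+$.
\item[(C)] (Dehornoy~\cite{De94}; see~\cite{DDRW}) Each non-trivial
element of~$\Bi$ is represented by a $\s$-positive or by a $\s$-negative
$\s$-word.
\end{itemize}

\section{Tidy words}\label{S:Tidy}

In this section we use the relations to sort the letters of a word. Only
the existence of a sorted form is established, so nothing has to be shown
independent of choices.

\subsection{Words in the letters $a_i$}

The relations of~$F$ can be written $a_ka_l=a_{l+1}a_k$ for $k<l$. The
maps~$\alpha_i$ satisfy them, since both sides dilate $[k-1,k]$ and
$[l-1,l]$ by~$2$ and have slope~$1$ elsewhere. The next lemma is
classical~\cite{CFP}.

\begin{lemm}\label{L:F}
\textup{(i)} Each $a$-word is equal in~$F$ to~$f\inv g$ for some positive
$a$-words~$f,g$.

\textup{(ii)} Positive $a$-words $f,g$ with $\alpha_f=\alpha_g$ are equal
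in~$F^+$. Hence an $a$-word~$h$ with $\alpha_h=\id$ is trivial in~$F$.
\end{lemm}

\begin{proof}
(i) The word $a_ka_l\inv$ equals $a_{l+1}\inv a_k$, $1$ or
$a_l\inv a_{k+1}$, according as $k<l$, $k=l$ or $k>l$. Each such
replacement decreases the number of pairs formed by a positive letter and
a later negative letter.

(ii) We have $\alpha_k(d)\ge d$, with equality exactly for $d\le k-1$. So,
if $f$ is not empty and $m$ is its least index, the fixed points
of~$\alpha_f$ are the numbers $d\le m-1$. Thus $f$ and~$g$ are both empty,
or they have the same least index~$m$. In the latter case, moving the
last~$a_m$ to the right end gives $f=f'a_m$ and $g=g'a_m$ in~$F^+$, with
$f',g'$ shorter. Then $\alpha_{f'}=\alpha_{g'}$, and we conclude by
induction. The last claim follows from~(i).
\end{proof}

\subsection{Moving $a_k$ across a braid}

\begin{lemm}\label{L:Push}
For each $\s$-word~$w$ and each~$k$, there are a $\s$-word~$w'$ and an
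index~$l$ such that $a_kw=w'a_l$ holds in~$G$, with the following
properties.

\textup{(i)} If $w$ is positive, so is~$w'$, and the equality holds
in~$G^+$.

\textup{(ii)} If $w$ contains no~$\s_1^{\pm1}$, neither does~$w'$.

\textup{(iii)} If $w$ is $\s_i$-positive, then $w'$ is $\s_{i+1}$-positive
for $k<i$, and $\s_i$-positive for $k\ge i$. The same is true with
``negative'' in place of ``positive''.
\end{lemm}

\begin{proof}
The four mixed relations say that $a_k\s_j=ua_{k'}$, where $k'$ is the
image of~$k$ under the transposition $(j,j+1)$, and $u$ is
\[
\s_{j+1}\ \ (k<j),\qquad \s_{j+1}\s_j\ \ (k=j),\qquad
\s_j\s_{j+1}\ \ (k=j+1),\qquad \s_j\ \ (k>j+1).
\]
This also reads $a_{k'}\s_j\inv=u\inv a_k$. So any~$a_k$ can cross a
letter~$\s_j^e$, $e=\pm1$. For $k<j$ it leaves $\s_{j+1}^e$ behind, and
for $k\ge j$ it leaves~$\s_j^e$, possibly accompanied by~$\s_{j+1}^e$.
Crossing the letters of~$w$ one at a time, we get (i) and~(ii). In~(iii),
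all indices in~$w$ are at least~$i$. So the index of the moving letter is
constant if $k<i$, and stays at least~$i$ if $k\ge i$. The claim follows.
\end{proof}

\subsection{Multiplying tidy words}

A word is \emph{tidy} if it has the form~$f\inv wg$, where $f,g$ are
positive $a$-words and $w$ is a $\s$-word.

\begin{defi}
Let $A$ be the submonoid of~$G$ generated by the~$a_i$'s. For
$X\subseteq G$, we put $T(X)=A\inv XA$. We call $X$ \emph{stable} if
$AX\subseteq XA$ and $AX\inv\subseteq X\inv A$.
\end{defi}

By Lemma~\ref{L:Push}, the following subsets of~$G$ are stable: the
set~$\{1\}$; the subgroup~$\Sigma$ generated by all~$\s_i$'s; the
subgroup~$\Sigma'$ generated by the~$\s_i$'s with $i\ge2$; and the sets
$\Pi$ and~$\Pi_1$ of elements represented by $\s$-positive and by
$\s_1$-positive $\s$-words, respectively.

\begin{prop}\label{P:Prod}
If $X$ and $Y$ are stable, then $T(X)\,T(Y)\subseteq T(XY)$.
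\end{prop}

\begin{proof}
Lemma~\ref{L:F}(i) gives $AA\inv\subseteq A\inv A$. Stability gives
$XA\inv\subseteq A\inv X$ and $AY\subseteq YA$. Hence
\[
A\inv X\,AA\inv\,YA\ \subseteq\ A\inv\,XA\inv\,AY\,A
\ \subseteq\ A\inv XYA.\qedhere
\]
\end{proof}

\begin{coro}\label{C:Tidy}
Each element of~$G$ is represented by a tidy word.
\end{coro}

\begin{proof}
The set~$T(\Sigma)$ contains the generators and their inverses, and it is
closed under products.
\end{proof}

\section{The action on a free group}\label{S:Free}

We now let $G$ act on a free group, using one basis for the~$a_i$'s and
another for the~$\s_i$'s. We prove that the action is faithful, even
modulo inner automorphisms, and deduce parts (i) and~(ii) of the theorem.

\subsection{Two bases}

Let $\Fs$ be the free group with basis $b_d$, for $d$
in~$\Dy\setminus\{0\}$, and put $b_0=1$. For $j\ge1$ and $r$
in~$\Dy\cap[0,1]$, put
\[
x_j(r)=b_{j-1}\inv\, b_{j-1+r},\qquad x_j=x_j(1).
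\]
As $b_{j-1+r}=x_1\cdots x_{j-1}\,x_j(r)$, the elements~$x_j(r)$ with $r>0$
form a second basis.

\begin{defi}
The automorphisms $\psi(a_i)$ and~$\psi(\s_i)$ of~$\Fs$ are given by
\begin{align*}
\psi(a_i)&:\quad b_d\mapsto b_{\alpha_i(d)},\\
\psi(\s_i)&:\quad x_i(r)\mapsto x_i\,x_{i+1}(r)\,x_i\inv,\qquad
x_{i+1}(r)\mapsto x_i(r),
\end{align*}
where $\psi(\s_i)$ fixes~$x_j(r)$ for $j\ne i,i+1$.
\end{defi}

On the subgroup generated by $x_1,x_2,\dots$, the~$\psi(\s_i)$'s are
Artin's automorphisms~\cite{Art}.

To check the relations, we follow the principle of~\cite{Deh} that they
express the three laws
\begin{equation}\label{E:ALD}
\begin{gathered}
x\tr(y\tr z)=(x\tr y)\tr(x\tr z),\\
x\tr(y\tr z)=(x\circ y)\tr z,\qquad
x\tr(y\circ z)=(x\tr y)\circ(x\tr z).
\end{gathered}
\end{equation}
Call \emph{arc} a map $u:\Dy\cap[0,1]\to\Fs$ with $u(0)=1$, and write
$|u|=u(1)$. Arcs can be conjugated and concatenated:
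\[
(u\tr v)(r)=|u|\,v(r)\,|u|\inv,\qquad
(u\circ v)(r)=
\begin{cases}
u(2r)&\text{for $r\le1/2$},\\
|u|\,v(2r-1)&\text{for $r\ge1/2$}.
\end{cases}
\]
These operations obey~\eqref{E:ALD}, because $|u\circ v|=|u|\,|v|$ and
conjugation is a homomorphism.

\begin{lemm}
The map~$\psi$ extends to a homomorphism $G\to\Aut(\Fs)$.
\end{lemm}

\begin{proof}
An automorphism~$p$ is determined by the sequence of arcs
$p_j(r)=p(x_j(r))$. By the definitions, the sequences for $p\,\psi(\s_i)$
and for $p\,\psi(a_i)$ are obtained by replacing the two entries
$p_i,p_{i+1}$ with the two entries $p_i\tr p_{i+1},\,p_i$ and with the
single entry $p_i\circ p_{i+1}$, respectively. In the first line
of~\eqref{E:Rel}, the two letters affect disjoint pairs of entries, so
these relations hold. For the second line, let $x,y,z$ be the arcs
$p_i,p_{i+1},p_{i+2}$. The two sides of the three relations replace them
with
\begin{align*}
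&(x\tr y)\tr(x\tr z),\ x\tr y,\ x
 &&\text{and}&& x\tr(y\tr z),\ x\tr y,\ x;\\
&x\tr(y\tr z),\ x\circ y &&\text{and}&& (x\circ y)\tr z,\ x\circ y;\\
&(x\tr y)\circ(x\tr z),\ x &&\text{and}&& x\tr(y\circ z),\ x.
\end{align*}
These agree by~\eqref{E:ALD}.
\end{proof}

\begin{rema}
This is the representation of~\cite{Deh}. For a finite non-empty
sequence~$s$ of positive integers, define an interval~$I_s$ as follows:
$I_{(j)}=[j-1,j]$, and $I_{(s,1)},I_{(s,2)},\dots$ are the first half
of~$I_s$, the next quarter, and so on. Put $x_s=b_c\inv b_d$ for
$I_s=[c,d]$. Each $d>0$ is the right endpoint of exactly one~$I_s$, and
then $c$ has a smaller denominator than~$d$, or $d$ is an integer and
$c=d-1$. So the~$x_s$'s form a basis. In this basis, $\psi(\s_i)$ is given
by $x_{i,s}\mapsto x_ix_{i+1,s}x_i\inv$ and $x_{i+1,s}\mapsto x_{i,s}$,
and $\psi(a_i)$ by
\[
x_i\mapsto x_ix_{i+1},\quad x_{i,1,s}\mapsto x_{i,s},\quad
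x_{i,j+1,s}\mapsto x_{i+1,j,s},\quad
x_{j,s}\mapsto x_{j+1,s}\ \ (j>i),
\]
where $s$ may be empty and the other generators are fixed. These are the
formulas of~\cite[Section~5]{Deh}.
\end{rema}

\subsection{Faithfulness}

The following lemma is the key point of the paper.

\begin{lemm}\label{L:Separate}
Let $w$ be a $\s$-word and $h$ an $a$-word. If $\psi(wh)$ is an inner
automorphism, then $\alpha_h=\id$ and $\psi(w)=\id$.
\end{lemm}

\begin{proof}
Define a homomorphism $\ell:\Fs\to(\RR,+)$ by $\ell(b_d)=d$. Inner
automorphisms preserve~$\ell$. So does each~$\psi(\s_i)$, because
$\ell(x_j(r))=r$ for all~$j$. Hence, for each~$d$,
\[
d=\ell\bigl(\psi(wh)(b_d)\bigr)=\ell\bigl(\psi(h)(b_d)\bigr)=\alpha_h(d).
\]
Thus $\alpha_h=\id$ and $\psi(h)=\id$, so $\psi(w)$ is inner. Now
$\psi(w)$ fixes~$x_j$ for all large~$j$, and only~$1$ commutes with two
distinct basis elements of a free group.
\end{proof}

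What remains concerns ordinary braids, and it is due to
D.\,Larue~\cite{Lar}. We include a proof.

\begin{lemm}\label{L:Larue}
If $w$ is a $\s_i$-positive $\s$-word, then $\psi(w)(x_i)\ne x_i$.
\end{lemm}

\begin{proof}
We work in the free group on $x_1,x_2,\dots$ Let $W_k$ be the set of
reduced words that begin with the letter~$x_k$. If an automorphism
fixes~$x_k$ and maps the subgroup generated by the other letters onto
itself, then it preserves~$W_k$, by the normal form in a free product. In
particular, for $j>i$, the maps~$\psi(\s_j^{\pm1})$ fix~$x_i$ and
preserve~$W_i$.

Next, $\psi(\s_i)$ is obtained in three steps. First exchange $x_i$
and~$x_{i+1}$, which maps $W_i$ to~$W_{i+1}$. Then replace $x_j$ with
$x_i\inv x_jx_i$ for all $j\ne i,i+1$, which preserves~$W_{i+1}$ by the
above. Finally apply $u\mapsto x_iux_i\inv$, which maps~$W_{i+1}$ to words
that begin with~$x_ix_{i+1}$. So $\psi(\s_i)$ maps $W_i$ into
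$W_i\setminus\{x_i\}$, and therefore so does~$\psi(w)$.
\end{proof}

\begin{prop}\label{P:Faithful}
\textup{(i)} If $w$ is a $\s$-word, $h$ is an $a$-word and $\psi(wh)$ is
inner, then $w$ is trivial in~$\Bi$ and $h$ is trivial in~$F$.

\textup{(ii)} The homomorphism $G\to\Out(\Fs)$ induced by~$\psi$ is
injective. In particular, $\psi$ is injective.
\end{prop}

\begin{proof}
(i) Lemma~\ref{L:Separate} gives $\alpha_h=\id$ and $\psi(w)=\id$. So $h$
is trivial by Lemma~\ref{L:F}(ii), and $w$ is trivial by (C) and
Lemma~\ref{L:Larue}.

(ii) By Corollary~\ref{C:Tidy}, each element of~$G$ is conjugate to one of
the form~$w\cdot gf\inv$, to which (i) applies.
\end{proof}

\begin{coro}\label{C:Sub}
The groups $\Bi$ and~$F$ embed in~$G$, and their images have trivial
intersection.
\end{coro}

\begin{proof}
Apply Proposition~\ref{P:Faithful}(i) to an equality $wh=1$ in~$G$.
\end{proof}

\subsection{The presentation}

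It is observed at the end of~\cite[Section~5]{Deh} that faithfulness
implies the presentation. With arcs as colours, the argument is as
follows.

\begin{prop}\label{P:Pres}
The canonical surjection $G\to\Bs$ of Lemma~\ref{L:Hold} is an
isomorphism.
\end{prop}

\begin{proof}
Colour the strands of a braid diagram with arcs, by the rule that the
colours~$(u,v)$ become $(u\tr v,u)$ when the left strand passes over the
right one. This rule is invertible, and we use its inverse at the opposite
crossings. The final colours are then invariant under move~II, and under
move~III by the first law in~\eqref{E:ALD}; see~\cite{FeR}.

Let $t$ be a subdivision of length~$n$ and let $p\in\Aut(\Fs)$. Give each
interval $I=[c,c+\delta)$ of~$t$ the colour
$p_I(r)=p(b_c\inv b_{c+\delta r})$, and call $(p_{n+1},p_{n+2},\dots)$ the
\emph{remainder}. Given~$t$, the colours and the remainder determine~$p$.

We claim that $\DD_t(w)$ carries the colours of~$p$ on~$t$ to the colours
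of~$p\,\psi(w)$ on the final subdivision, and that the remainder does not
change. As all steps are reversible, it is enough to treat $w=a_i$
and~$w=\s_i$. For~$a_i$, no colour changes, and indeed $\alpha_i$ maps
each final interval affinely onto the corresponding initial one.
For~$\s_i$, only the strands from~$[i,i+1)$ change colour. Each of them
passes, from right to left, under the strands of the intervals
$I_1<\dots<I_m$ that make up~$[i-1,i)$. Its colour is therefore conjugated
by $|p_{I_1}|\cdots|p_{I_m}|=p(x_i)$, as the formula for~$\psi(\s_i)$
requires.

Take $p=\id$. The claim shows that equivalent diagrams $\DD_t(w)$
and~$\DD_t(w')$ give $\psi(w)=\psi(w')$. Then $w=w'$ holds in~$G$, by
Proposition~\ref{P:Faithful}.
\end{proof}

We now identify $G$ with~$\Bs$, and regard $\Bi$ and~$F$ as subgroups.
Thus $\Sigma=\Bi$ and, by Lemma~\ref{L:F}(i), $T(\{1\})=F$. Part~(i) of
the theorem is proved.

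\subsection{Fractions}

\begin{prop}
Each element of~$G^+$ can be written uniquely as~$\beta f$, with $\beta$
in~$\Bi^+$ and $f$ in~$F^+$. The monoid~$G^+$ embeds in~$\Bs$, and each
element of~$\Bs$ has the form~$x\inv y$ with $x,y$ in~$G^+$.
\end{prop}

\begin{proof}
The decomposition exists by Lemma~\ref{L:Push}(i). Assume that $\beta f$
and~$\beta'f'$ have the same image in~$\Bs$. By Corollary~\ref{C:Sub}, we
have $\beta=\beta'$ in~$\Bi$ and $f=f'$ in~$F$. By (G) and
Lemma~\ref{L:F}(ii), these equalities hold in $\Bi^+$ and in~$F^+$. This
gives both the uniqueness and the embedding. Finally, by
Corollary~\ref{C:Tidy} and~(G), each element of~$\Bs$ can be written
$f\inv\beta_1\inv\beta_2g=(\beta_1f)\inv(\beta_2g)$ with $\beta_1,\beta_2$
in~$\Bi^+$ and $f,g$ in~$F^+$.
\end{proof}

This is part~(ii) of the theorem.

\section{The ordering}

Part~(iii) comes from applying Proposition~\ref{P:Prod} to the other
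stable sets.

A braid is declared larger than~$1$ if it lies in~$\Pi$. An element~$h$
of~$F$ is declared larger than~$1$ if the first slope of~$\alpha_h$ that
differs from~$1$ is larger than~$1$. Let $F_>$ be the set of these
elements. It is closed under products, and $F$ is the disjoint union of
$F_>$, $\{1\}$ and~$F_>\inv$ by Lemma~\ref{L:F}(ii). The \emph{shift}
$\partial$ sends $\s_i$ to~$\s_{i+1}$ and $a_i$ to~$a_{i+1}$. It maps
relations to relations, so it is an endomorphism of~$\Bs$.

\begin{defi}
Put $P=T(\Pi)$ and $C=P\cup F_>$. We write $x<y$ for $x\inv y\in C$.
\end{defi}

Thus $P$ consists of the elements that have a tidy $\s$-positive
expression.

\begin{prop}\label{P:Order}
The relation~$<$ is a left-invariant linear ordering of~$\Bs$. It extends
the orderings of~$\Bi$ and~$F$, and it is preserved by~$\partial$. For $x$
outside~$F$, we have $x>1$ if and only if $x\in P$.
\end{prop}

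\begin{proof}
As $\Pi\,\Pi\subseteq\Pi$ and $F=T(\{1\})$, Proposition~\ref{P:Prod} shows
that $PP$, $FP$ and~$PF$ are included in~$P$. Hence $CC\subseteq C$. By
Corollary~\ref{C:Tidy} and~(C), we have $\Bs=P\cup F\cup P\inv$, hence
$\Bs=C\cup\{1\}\cup C\inv$. If $1$ were in~$P$, we would have
$w\cdot gf\inv=1$ with $w$ a $\s$-positive $\s$-word. This is impossible
by Lemmas \ref{L:Separate} and~\ref{L:Larue}. So $1\notin C$, and $C$ is
the positive cone of a left-invariant linear ordering.

The cone contains $\Pi$ and~$F_>$, so the ordering extends the two given
ones. The shift preserves~$P$. It also preserves~$F_>$, since
$\alpha_{\partial h}$ is the identity on~$[0,1]$ and satisfies
$\alpha_{\partial h}(d+1)=\alpha_h(d)+1$. The last claim holds by
definition.
\end{proof}

In particular, $\Bs$ is torsion-free and $\partial$ is injective.

\begin{coro}\label{C:One}
Each $\s_1$-positive word, tidy or not, represents an element larger
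than~$1$.
\end{coro}

\begin{proof}
The letter~$\s_1$ lies in~$T(\Pi_1)$, and the other letters of such a word
lie in~$T(\Sigma')$. The products $\Sigma'\Pi_1$, $\Pi_1\Sigma'$
and~$\Pi_1\Pi_1$ are included in~$\Pi_1$. So, by Proposition~\ref{P:Prod},
the word represents an element of~$T(\Pi_1)$, which is included in~$P$.
\end{proof}

\section{The self-distributive structure}\label{S:LD}

We turn to part~(iv). At this point the argument is that of~\cite{Deh},
with the computations slightly regrouped.

An \emph{LD-system} is a set with an operation~$\tr$ that obeys the first
law in~\eqref{E:ALD}. It is \emph{augmented} if it has a second
operation~$\circ$ such that all three laws hold. It is \emph{left
cancellative} if $x\tr y=x\tr z$ implies $y=z$. We use the following
theorem.
\begin{itemize}
\item[(L)] (Laver's criterion \cite[Proposition~V.6.4]{De00}) An LD-system
with one generator is free if it satisfies no equality
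$x=(\cdots((x\tr y_1)\tr y_2)\cdots)\tr y_m$ with $m\ge1$.
\end{itemize}

\begin{defi}
For $x,y$ in~$\Bs$, put
$x\tr y=x\cdot\partial y\cdot\s_1\cdot\partial x\inv$ and
$x\circ y=x\cdot\partial y\cdot a_1$.
\end{defi}

\begin{prop}
With these operations, $\Bs$ is a left cancellative augmented LD-system.
We always have $x<x\tr y$, and each element generates a free LD-system
under~$\tr$.
\end{prop}

\begin{proof}
The first line of~\eqref{E:Rel} gives
$\s_1\cdot\partial^2z=\partial^2z\cdot\s_1$ and
$a_1\cdot\partial z=\partial^2z\cdot a_1$ for all~$z$. With
$U=x\cdot\partial y\cdot\partial^2z$ and $V=\partial x\cdot\partial^2y$,
we deduce
\begin{align*}
x\tr(y\tr z)&=U\,\s_2\s_1\,V\inv,&
x\tr(y\circ z)&=U\,a_2\s_1\,\partial x\inv,\\
(x\tr y)\tr(x\tr z)&=U\,\s_1\s_2\s_1\s_2\inv\,V\inv,&
(x\tr y)\circ(x\tr z)&=U\,\s_1\s_2a_1\,\partial x\inv,\\
(x\circ y)\tr z&=U\,a_1\s_1a_2\inv\,V\inv.
\end{align*}
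The expressions in each column are equal by the second line
of~\eqref{E:Rel}. Left cancellation follows from the injectivity
of~$\partial$. The element
$x\inv(x\tr y)=\partial y\cdot\s_1\cdot\partial x\inv$ has a
$\s_1$-positive expression, so Corollary~\ref{C:One} gives $x<x\tr y$.
This excludes the equalities in~(L).
\end{proof}

\section{The sphere minus a Cantor set}\label{S:MCG}

To finish the proof of part~(v), we realize~$\psi$ by homeomorphisms. They
are those of~\cite{Deh}, drawn with the right end of the Cantor set at
infinity.

\subsection{The surface}

On the horizontal axis of~$\RR^2$, let $K_1$ be the ternary Cantor set
built on $[1/4,3/4]$, and let $K_j$ be its translate by~$j-1$. Together
with the point at infinity, the sets~$K_j$ form a Cantor set~$\mathbf K$
in the sphere. Let $\SK$ be its complement, and let $\MCG(\SK)$ be the
group of isotopy classes of homeomorphisms of~$\SK$.

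The axis meets~$\SK$ in open intervals, the \emph{bridges}, which we index
by~$\Dy$ in increasing order. We put $J_0=(-\infty,1/4)$ and
$J_j=(j-1/4,j+1/4)$ for integers $j\ge1$. The gaps of~$K_j$ are indexed by
the dyadic numbers in~$(j-1,j)$ in the usual way, the middle gap
being~$J_{j-1/2}$.

The surface~$\SK$ consists of two open half-planes joined by the bridges.
So it has the homotopy type of a graph with two vertices and one edge for
each bridge. With base point~$(0,-2)$, its fundamental group is therefore
$\Fs$, where $b_d$ is the loop that goes up through~$J_0$ and comes back
down through~$J_d$.

\subsection{The homeomorphisms}

Let $\Delta_j$ be the disk of radius~$1/3$ centred at $(j-1/2,0)$. It
contains~$K_j$.

\begin{defi}
The homeomorphism~$\phi(\s_i)$ is the half-twist, supported in the unit
disk centred at~$(i,0)$, that results from moving $\Delta_i$
and~$\Delta_{i+1}$ by translations while their centres make a clockwise
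half-turn about~$(i,0)$.

The homeomorphism~$\phi(a_i)$ is $(\xi,\eta)\mapsto(\theta_i(\xi),\eta)$.
Here $\theta_i$ is the increasing homeomorphism of~$\RR$ that is the
identity on~$J_0$ and maps $J_d$ affinely onto~$J_{\alpha_i(d)}$ for
$d>0$. It exists because $\alpha_i$ is increasing and the bridges are
dense in~$\RR$.
\end{defi}

\begin{lemm}\label{L:Induce}
These homeomorphisms fix the base point and induce $\psi(\s_i)$
and~$\psi(a_i)$ on~$\Fs$.
\end{lemm}

\begin{proof}
The map~$\phi(a_i)$ preserves both half-planes and sends $J_d$
to~$J_{\alpha_i(d)}$. So it sends $b_d$ to~$b_{\alpha_i(d)}$.

For~$\phi(\s_i)$, this is Artin's computation with disks in place of
punctures. Represent $x_j(r)$ by a lasso. Its tail runs in the lower
half-plane to the lowest point of~$\Delta_j$. Its loop stays
in~$\Delta_j$, going up through~$J_{j-1}$ and down through~$J_{j-1+r}$.
For $j\ne i,i+1$, the lasso can be chosen outside the support
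of~$\phi(\s_i)$. The loops in $\Delta_i$ and~$\Delta_{i+1}$ are exchanged
by translation. The disk~$\Delta_{i+1}$ passes below the other one, so its
tail stays in the lower half-plane, and $x_{i+1}(r)$ goes to~$x_i(r)$. The
disk~$\Delta_i$ passes above, so the image of its tail goes up
through~$J_{i-1}$ and down through~$J_i$ before it reaches~$\Delta_{i+1}$.
This is the standard tail preceded by~$x_i$, and $x_i(r)$ goes to
$x_i\,x_{i+1}(r)\,x_i\inv$.
\end{proof}

\subsection{The embedding}

A mapping class determines only an outer automorphism of the fundamental
group. This is why Proposition~\ref{P:Faithful} was proved
for~$\Out(\Fs)$. We use one more classical theorem.
\begin{itemize}
\item[(E)] (Baer, Epstein~\cite{Eps}; see~\cite{CaC}
and~\cite[Section~2]{HMV}) On a connected orientable surface without
boundary whose fundamental group is not finitely generated, homotopic
homeomorphisms are isotopic.
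\end{itemize}

\begin{prop}
The map~$\phi$ extends to an embedding of~$\Bs$ in~$\MCG(\SK)$, which
induces~$\psi$ on the fundamental group.
\end{prop}

\begin{proof}
As $\SK$ is aspherical, a homeomorphism that induces an inner automorphism
is homotopic to the identity. So the natural homomorphism
$\rho:\MCG(\SK)\to\Out(\Fs)$ is injective by~(E). By Lemma~\ref{L:Induce},
the relations~\eqref{E:Rel} hold for the classes of $\phi(\s_i)$
and~$\phi(a_i)$ after applying~$\rho$, hence they hold in~$\MCG(\SK)$. By
Proposition~\ref{P:Pres}, $\phi$ extends to a homomorphism on~$\Bs$. The
composite~$\rho\phi$ is induced by~$\psi$, so it is injective by
Proposition~\ref{P:Faithful}. Therefore $\phi$ is injective.
\end{proof}

Together with Proposition~\ref{P:Faithful}, this gives part~(v) and
completes the proof of the theorem.

\begin{thebibliography}{99}

\bibitem{Art} E. Artin, {\it Theory of braids}, Ann. of Math. {\bf 48}
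(1947) 101--126.

\bibitem{BBCS} T. Brady, J. Burillo, S. Cleary \& M. Stein, {\it Pure
braid subgroups of braided Thompson's groups}, Publ. Mat. {\bf 52} (2008)
57--89.

\bibitem{Bri} M. Brin, {\it The algebra of strand splitting. I. A braided
version of Thompson's group~$V$}, J. Group Theory {\bf 10} (2007)
757--788.

\bibitem{CFP} J.W. Cannon, W.J. Floyd \& W.R. Parry, {\it Introductory
notes on Richard Thompson's groups}, Enseign. Math. {\bf 42} (1996)
215--256.

\bibitem{CaC} J. Cantwell \& L. Conlon, {\it Hyperbolic geometry and
homotopic homeomorphisms of surfaces}, arXiv:1305.1379.

\bibitem{De94} P. Dehornoy, {\it Braid groups and left distributive
operations}, Trans. Amer. Math. Soc. {\bf 345} (1994) 115--150.

\bibitem{De00} P. Dehornoy, {\it Braids and Self-Distributivity}, Progress
in Math. vol.~192, Birkh\"auser (2000).

\bibitem{Deh} P. Dehornoy, {\it The group of parenthesized braids}, Adv.
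Math. {\bf 205} (2006) 354--409; arXiv:math/0407097.

\bibitem{DDRW} P. Dehornoy, I. Dynnikov, D. Rolfsen \& B. Wiest, {\it
Ordering Braids}, Math. Surveys and Monographs vol.~148, Amer. Math. Soc.
(2008).

\bibitem{Eps} D.B.A. Epstein, {\it Curves on $2$-manifolds and isotopies},
Acta Math. {\bf 115} (1966) 83--107.

\bibitem{FeR} R. Fenn \& C. Rourke, {\it Racks and links in codimension
two}, J. Knot Theory Ramifications {\bf 1} (1992) 343--406.

\bibitem{FuK} L. Funar \& C. Kapoudjian, {\it On a universal mapping class
group of genus zero}, Geom. Funct. Anal. {\bf 14} (2004) 965--1012.

\bibitem{Gar} F.A. Garside, {\it The braid group and other groups}, Quart.
J. Math. Oxford {\bf 20} (1969) 235--254.

\bibitem{HMV} J. Hern\'andez Hern\'andez, I. Morales \& F. Valdez, {\it
The Alexander method for infinite-type surfaces}, arXiv:1703.00407.

\bibitem{Ish} T. Ishida, {\it Orderings of Witzel--Zaremsky--Thompson
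groups}, arXiv:1703.09332.

\bibitem{Lar} D.M. Larue, {\it On braid words and irreflexivity}, Algebra
Universalis {\bf 31} (1994) 104--112.

\bibitem{WiZ} S. Witzel \& M.C.B. Zaremsky, {\it Thompson groups for
systems of groups, and their finiteness properties}, arXiv:1405.5491.

\end{thebibliography}

\end{document}
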